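\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\oa}{\mathfrak o}
\newcommand{\U}{{\rm U}}
\newcommand{\C}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{\Large\bf An elementary proof of Molev's formulas for\\
representations of odd orthogonal Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Molev's weight basis for the irreducible representations of $\oa(2n+1)$, and
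his formulas for the action of the generators, are derived without Yangians
or extremal projections. The lowering operators come from the inverse of a
triangular matrix. The main matrix elements are found from a recurrence in
which the highest weights of $\oa(2n+1)$ and $\oa(2n-1)$ play the same role.
The passage from generic to dominant highest weights is justified.
\end{abstract}

\section{Introduction}

We give a new proof of the theorem of Molev \cite[Theorem~3.1]{m:wbg} which
realizes each finite-dimensional irreducible representation of
$\g_n=\oa(2n+1)$ by explicit matrices in a weight basis. The basis and the
formulas are his. Apart from basic highest weight theory, the proof uses three
classical facts: the decomposition of a generic Verma module tensored with a
finite-dimensional module, the Pieri rule for the vector representation, and
the branching rule. They are stated in Sections~\ref{sec:ten}
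and~\ref{subsec:cb}.

The orthogonal basis of Gelfand and Tsetlin \cite{gt} does not consist of
weight vectors. The chain $\g_1\subset\dots\subset\g_n$ does lead to weight
vectors, but its restrictions have multiplicities. Molev resolved them in
\cite{m:br,m:wb,m:wbg}; see also \cite{m:hb,m:book}. He lets a twisted Yangian
act on each multiplicity space through Olshanski's centralizer construction
and the transvector algebra. He then identifies this module using the
representation theory of twisted Yangians, extends the action to the Yangian
of $\mathfrak{gl}(2)$, and applies the Gelfand--Tsetlin bases for that
algebra. We know of no earlier proof of the theorem which avoids Yangians.
Artamonov and Golubeva \cite{ag} and Artamonov \cite{a} use Zhelobenko's
$Z$-invariants to obtain bases with the same labels, but do not identify them
with Molev's basis or derive his formulas.

In our argument the Yangian is replaced by the following observation. In a
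generic Verma module, a basis vector of a multiplicity space depends on a row
$\ga$ of $n$ numbers and on $2n$ further parameters. These are the highest
weight for $\g_n$, the highest weight for $\g_{n-1}$, and a parity. Each of
the $2n$ parameters is lowered by a natural operator, and all these operators
satisfy one and the same relation with a quadratic element
$\Phi\in\U(\g_n)$. The relation is a recurrence for the matrix elements of
$\Phi$. It reduces them to vectors of degree two, and a one-line identity shows
that Molev's expression solves it. The remaining formulas come from
Lagrange interpolation and one residue computation. We do not recover
Molev's description of the multiplicity spaces as Yangian modules, which the
theorem does not involve.

Several ingredients are known. The operator $Y$ below and its polynomial
identity are those of Bracken and Green \cite{bg}, applied to matrix elements
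by Gould \cite{g}. Lowering operators as sums over chains go back to Nagel and
Moshinsky \cite{nm}; a general theory is given by Mudrov and Stukopin
\cite{ms}. The relations among the operators which change the weight for
$\g_{n-1}$ belong to Zhelobenko's theory of transvector algebras \cite{z:it}.
Changing the weight for $\g_n$ by tensoring is the idea of translation functors
\cite{j}, and the intertwiners we use are those of the exchange construction
\cite{ev}. From \cite{m:wbg} we borrow the basis vectors, the polynomial $Z(u)$
with its interpolation, and the plan of computing $F_{n-1,n}$ from commutators
with $\Phi$. Everything we need about these objects is proved below.

\section{Tensoring with the vector representation}\label{sec:ten}

The Lie algebra $\g_n$ acts in the space $\E_n$ with basis $e_{-n},\dots,e_n$
and is spanned by the elements $F_{ab}=E_{ab}-E_{-b,-a}$. They satisfy
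$F_{ab}=-F_{-b,-a}$ and
\[
[F_{ab},F_{cd}]=\delta_{bc}F_{ad}-\delta_{ad}F_{cb}
-\delta_{c,-a}F_{-b,d}+\delta_{d,-b}F_{c,-a}.
\]
Let $\n_n$ be the span of the $F_{ab}$ with $a>b$. A vector $\eta$, possibly
zero, is {\it highest of weight\/} $\mu=(\mu_1,\dots,\mu_n)$ if
$F_{ii}\eta=\mu_i\eta$ for $i\ge1$ and $F_{ab}\eta=0$ for $a<b$. The weight of
$e_j$ is denoted by $\delta_j$, so that $\delta_{-j}=-\delta_j$ and
$\delta_0=0$.

Let $V(\la)$ be the irreducible module with highest weight $\la\in\C^n$ and
highest vector $\xi$. It is finite-dimensional exactly when $\la$ is {\it
dominant\/}: $0\ge\la_1\ge\dots\ge\la_n$, and the $\la_i$ lie all in $\ZZ$ or
all in $\frac12+\ZZ$. Call $\la$ {\it generic\/} if $1,\la_1,\dots,\la_n$ are
linearly independent over $\mathbb Q$. We use two standard facts; see \cite{h}
and \cite{gw}.

\begin{itemize}
\item[(T1)] For generic $\la$ the module $V(\la)$ is the Verma module. If $U$ is
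finite-dimensional, then $U\ot V(\la)\simeq\bigoplus V(\la+\omega)$, summed over
the weights $\omega$ of $U$ with their multiplicities.
\item[(T2)] For dominant $\la$ we have
$\E_n\ot V(\la)\simeq\bigoplus V(\la+\delta_j)$, summed over the $j$ for which
$\la+\delta_j$ is dominant, except that $j=0$ is absent if $\la_1=0$.
\end{itemize}

Attach to a weight $\mu$ the numbers
\[
f_0=-\tfrac12,\qquad f_i=-f_{-i}=\mu_i-i+\tfrac12\quad(i\ge1),\qquad
d_j=\prod_{i\ne j}(f_j-f_i).
\]
For $c>b$ define a polynomial with coefficients in $\U(\n_n)$ by
\[
S_{cb}(u)=\sum_{c>i_1>\dots>i_s>b}F_{ci_1}F_{i_1i_2}\cdots F_{i_sb}
\prod_j(u-f_j),
\]
where $s\ge0$ and $j$ runs over the indices strictly between $b$ and $c$ which
the chain omits. Put $S_{cc}(u)=1$ and $z_j=S_{nj}(f_j)$. At $u=f_j$ only
chains through $j$ contribute, so
\begin{equation}\label{fact}
S_{cb}(f_j)=S_{cj}(f_j)\,S_{jb}(f_j),\qquad c\ge j\ge b.
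\end{equation}

For a $\g_n$-module $W$ define an endomorphism of the module $\E_n\ot W$ by
\[
Y(e_c\ot w)=\sum_a e_a\ot F_{ca}w+(n-\tfrac12)\,e_c\ot w.
\]
Put $\chi(u)=\prod_i(u-f_i)$ and $G(u)=(\chi(u)-\chi(Y))/(u-Y)$. This is a
polynomial in $u$ and $Y$, and $G(f_j)=\prod_{i\ne j}(Y-f_i)$. Given a highest
vector $\eta\in W$ of weight $\mu$, set $v_c=e_c\ot\eta$ and
\[
w_j\eta=\sum_{b\le j}\ \prod_{i<b}(f_j-f_i)\,S_{jb}(f_j)\,v_b,
\]
where $\U(\n_n)$ acts on the whole tensor product. The operation $w_j$ commutes
with homomorphisms of modules. Since $\n_n\E_n$ has no $e_{-n}$-component,
\begin{equation}\label{top}
\text{the $e_{-n}$-component of $w_j\eta$ is $S_{j,-n}(f_j)\,\eta$.}
\end{equation}

\begin{lem}\label{lem:w}
The vector $w_j\eta$ is highest of weight $\mu+\delta_j$, and
$Yw_j\eta=f_j\,w_j\eta$. We have
\begin{align}
G(u)\,v_c&=\sum_{b\le c}\ \prod_{i>c}(u-f_i)\prod_{i<b}(u-f_i)\,S_{cb}(u)\,v_b,
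\label{G}\\
G(f_j)\,v_c&=\prod_{i>c}(f_j-f_i)\,S_{cj}(f_j)\,w_j\eta
\quad\text{for $j\le c$},\label{Gj}
\end{align}
and $G(f_j)\,v_c=0$ for $j>c$. If $\mu$ is generic or $W$ is
finite-dimensional, then
\begin{equation}\label{res}
v_c=\sum_j d_j^{-1}G(f_j)\,v_c,\qquad\text{in particular}\qquad
v_n=\sum_j d_j^{-1}z_j\,w_j\eta,
\end{equation}
where the terms $j=0,1$ are to be omitted if $\mu_1=0$.
\end{lem}

\begin{proof}
For $a<c$ we have $F_{ca}v_a=v_c+e_a\ot F_{ca}\eta$, unless $a=-c$, in which
case $F_{ca}=0$. Counting these indices $a$ gives
\[
Yv_c=f_c\,v_c+\sum_{a<c}F_{ca}v_a.
\]
Thus $Y$ acts on the column $(v_c)$ as a triangular matrix $T$ with scalar
diagonal. As $Y$ commutes with the entries of $T$, any polynomial in $Y$ acts
as the same polynomial in $T$. The expansion of the inverse of a triangular
matrix reads
\[
\big((u-T)^{-1}\big)_{cb}=S_{cb}(u)\prod_{b\le i\le c}(u-f_i)^{-1}.
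\]
Hence $\chi(u)(u-T)^{-1}$ is polynomial in $u$. This gives $\chi(T)=0$ and
\eqref{G}. The formulas for $G(f_j)v_c$ follow by \eqref{fact}.

The first two assertions are polynomial identities in $\mu$, so it is enough to
check them in a generic Verma module. There $w_j\eta$ is a nonzero multiple of
$G(f_j)v_j$, which is killed by $Y-f_j$. An element $F_{ab}$ with $a<b$ takes
$v_j$ into the span of the $v_c$ with $c<j$, and $G(f_j)$ kills this span.

If the $f_j$ are distinct, \eqref{res} is the Lagrange formula. For dominant
$\mu$ they are distinct unless $\mu_1=0$, when the only coincidence is
$f_0=f_1$. In that case the summands $j=0,1$ are absent in (T2). Up to a constant,
$2Y$ is a difference of Casimir operators, from which one finds that $Y=f_j$ on
$V(\mu+\delta_j)$. So the remaining operators $d_j^{-1}G(f_j)$ are the
projections onto the summands.
\end{proof}

\section{The basis and the action of the generators}

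\subsection{Main theorem}\label{subsec:mt}

Consider arrays $\La$ with entries $\sigma_k\in\{0,1\}$ and
$\la_{ki},\la'_{ki}$, where $1\le i\le k\le n$ and $\la_{ni}=\la_i$. Call $\La$
{\it admissible\/} if all differences $\la'_{ki}-\la_{ki}$ and
$\la'_{ki}-\la_{k-1,i}$ are nonnegative integers. For dominant $\la$, a {\it
pattern\/} is an admissible array such that for every $k$
\begin{equation}\label{pat}
\sigma_k+2\la'_{k1}\le0,\qquad
\la'_{k,i+1}\le\min\{\la_{ki},\la_{k-1,i}\}\quad(1\le i<k).
\end{equation}
These are the patterns of \cite{m:wbg}. Put $l_{k0}=-\frac12$,
$l_{ki}=\la_{ki}-i+\frac12$, $l'_{ki}=\la'_{ki}-i+\frac12$, and
\begin{align*}
A_{ki}&=\prod_{a=1,\,a\ne i}^{k-1}\frac1{l_{k-1,i}-l_{k-1,a}}
\prod_{a=1}^{k-1}\frac1{l_{k-1,i}+l_{k-1,a}},\qquad
B_{ki}(x)=\prod_{a=1,\,a\ne i}^{k}
\frac{(x+l'_{ka}+1)(x-l'_{ka})}{l'_{ka}-l'_{ki}},\\
C_{ki}&=l'_{ki}\,(1-2\sigma_k-2l'_{ki})\prod_{a=1}^k(l_{ka}-l'_{ki})
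\prod_{a=1}^{k-1}(l_{k-1,a}-l'_{ki})
\prod_{a=1,\,a\ne i}^k\frac1{l'_{ka}-l'_{ki}}.
\end{align*}
Adding $\delta_{ki}$ or $\delta'_{ki}$ to an array increases $\la_{ki}$ or
$\la'_{ki}$ by $1$. For given $k$, the array $\bar\La$ is $\La$ with
$\sigma_k$ and $\sigma_{k-1}$ switched to their other values; $\sigma_0$ is
always $0$. For a family of vectors $\zeta_\La$ write
\begin{align*}
\zeta^-_\La(k,i)&=\zeta_{\La-\delta_{k-1,i}},\\
\zeta^+_\La(k,i)&=\sum_{j=1}^k\sum_{m=1}^{k-1}
B_{kj}(l_{k-1,i})\,B_{k-1,m}(l_{k-1,i})\,
\zeta_{\La+\delta'_{kj}+\delta_{k-1,i}+\delta'_{k-1,m}},
\end{align*}
and, according to the value of $(\sigma_k,\sigma_{k-1})$,
\[
\zeta_\La(k,0)=\begin{cases}
(-1)^k\,\zeta_{\bar\La}&(0,0),\\
\sum_jB_{kj}(-\frac12)\,\zeta_{\bar\La+\delta'_{kj}}&(1,0),\\
-\sum_mB_{k-1,m}(-\frac12)\,\zeta_{\bar\La+\delta'_{k-1,m}}&(0,1),\\
(-1)^{k-1}\sum_{j,m}B_{kj}(-\frac12)B_{k-1,m}(-\frac12)\,
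\zeta_{\bar\La+\delta'_{kj}+\delta'_{k-1,m}}&(1,1).
\end{cases}
\]
Finally, set $\Phi_{-k,k}=-\frac12\sum_{|a|<k}F_{ak}F_{-a,k}$.

\begin{thm}[Molev]\label{thm:main}
Let $\la$ be dominant. The module $V(\la)$ has a basis $\zeta_\La$ indexed by
the patterns, in which
\begin{align}
F_{kk}\,\zeta_\La&=\Big(\sigma_k+2\sum_{i=1}^k\la'_{ki}-\sum_{i=1}^k\la_{ki}
-\sum_{i=1}^{k-1}\la_{k-1,i}\Big)\zeta_\La,\label{T1}\\
F_{k-1,-k}\,\zeta_\La&=A_{k0}\,\zeta_\La(k,0)+\sum_{i=1}^{k-1}A_{ki}
\Big(\frac{\zeta^+_\La(k,i)}{l_{k-1,i}+\frac12}
-\frac{\zeta^-_\La(k,i)}{l_{k-1,i}-\frac12}\Big),\label{T2}\\
\Phi_{-k,k}\,\zeta_\La&=\sum_{i=1}^kC_{ki}\,(F_{kk}-l'_{ki}+1)\,
\zeta_{\La-\delta'_{ki}},\label{T3}\\
F_{k-1,k}&=\Big[\Phi_{k-1,-k}(u+2)\,\Phi_{-k,k}
-\Phi_{-k,k}\,\Phi_{k-1,-k}(u)\Big]_{u=0},\label{T4}
\end{align}
where
\begin{multline}\label{T5}
\Phi_{k-1,-k}(u)\,\zeta_\La=\frac{A_{k0}}{u+F_{kk}-\frac32}\,\zeta_\La(k,0)
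+\sum_{i=1}^{k-1}\frac{A_{ki}}{(l_{k-1,i}+\frac12)(u+l_{k-1,i}+F_{kk}-1)}\,
\zeta^+_\La(k,i)\\
-\sum_{i=1}^{k-1}\frac{A_{ki}}{(l_{k-1,i}-\frac12)(u-l_{k-1,i}+F_{kk}-1)}\,
\zeta^-_\La(k,i).
\end{multline}
Terms labelled by arrays which are not patterns are omitted.
\end{thm}

Denominators in \eqref{T4} may vanish, and \cite{m:wbg} prescribes computing
with generic parameters and then specializing. We prove this in the following
precise form. {\it Deform\/} an array by adding $\epsilon_i$ to all entries
$\la_{ki}$ and $\la'_{ki}$, for each $i$. Call a function of the entries {\it
regular\/} at the array if the resulting function of $\epsilon$ is regular at
$\epsilon=0$.

\medskip\noindent
{\bf Complement.} {\it For generic $\la$ the theorem holds literally, with
admissible arrays in place of patterns. For dominant $\la$, the generic matrix
element of \eqref{T4} between two patterns is regular, and its value is the
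matrix element of $F_{k-1,k}$ in $V(\la)$.}

\subsection{Raising and lowering operators}\label{subsec:rl}

For $|a|<n$ put $P_a=F_{a,-n}$ and $Q_a=F_{an}$, and write $D=F_{nn}$,
$\Phi=\Phi_{-n,n}$. The $P_a$ commute with each other, $[D,P_a]=P_a$, and
\begin{equation}\label{QP}
[Q_a,P_b]=\delta_{a,-b}D+F_{b,-a}.
\end{equation}
The {\it degree\/} of a weight vector of $V(\la)$ is its eigenvalue for
$D-\la_n$. For generic $\la$ the part of degree $d$ is the $\g_{n-1}$-module
$S^d\E_{n-1}\ot V(\bar\la)$, where $\bar\la=(\la_1,\dots,\la_{n-1})$. By (T1),
\begin{itemize}
\item[(M)] the $\g_{n-1}$-highest vectors of degree $d$ and weight
$\bar\la+\omega$ form a space whose dimension is the multiplicity of $\omega$
in $S^d\E_{n-1}$.
\end{itemize}

Unless stated otherwise, we now apply Section~\ref{sec:ten} to $\g_{n-1}$.
For a $\g_n$-module $W$, let $W^+$ be the span of its $\g_{n-1}$-highest
vectors. The maps $P,Q:\E_{n-1}\ot W\to W$ which take $e_a\ot w$ to $P_aw$ and
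$Q_aw$ commute with $\g_{n-1}$. So for $|j|<n$ we get operators on $W^+$ which
add $\delta_j$ to the weight:
\[
p_j\eta=P(w_j\eta)=S_{j,-n}(f_j)\,\eta,\qquad q_j\eta=Q(w_j\eta).
\]
Set $Z(u)=S_{n,-n}(u)$. This polynomial has degree $2n-2$ and involves only
the $f_i$ with $|i|<n$. By \eqref{G} and \eqref{fact},
\begin{equation}\label{Z}
Z(u)\,\eta=\sum_{|c|<n}F_{nc}\,P\big(G(u)v_c\big),\qquad Z(f_j)=z_j\,p_j.
\end{equation}
As $\sum_cF_{nc}\ot e_c$ is $\g_{n-1}$-invariant, $Z(u)\eta$ is again highest.

We regard $p_j$ and $Z(u)$ as elements of $\U(\n_n)$ depending polynomially on
a $\g_{n-1}$-weight. In a product, each factor is taken at the weight of the
vector it acts on. The element $z_j$, formed from $\mu$, acts on vectors of
weight $\mu+\delta_j$. An identity between such elements holds for all weights
once it holds on the vector $\xi$ of the generic Verma modules. Nonzero
factors may be cancelled, since $\U(\n_n)$ is a domain.

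\begin{lem}\label{lem:rel}
For $|i|,|j|<n$ we have:
\begin{itemize}
\item[\rm(a)] $p_ip_j=p_jp_i$ if $i+j\ne0$;
\item[\rm(b)] $z_j=(-1)^{n-j}p_{-j}$, and so $Z(f_j)=(-1)^{n-j}p_{-j}p_j$;
\item[\rm(c)] $Z(u)$ commutes with $p_j$ and with $Z(v)$, and $Z(u)=Z(-1-u)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\la$ be generic. For the Poincar\'e--Birkhoff--Witt filtration, the symbol
of $S_{cb}(u)$ is the longest chain $F_{c,c-1}\cdots F_{b+1,b}$. It is nonzero
and does not depend on $u$ or on the weight.

(a) The vectors $p_ip_j\xi$ and $p_jp_i\xi$ are proportional by (M), and the
two products have the same symbol.

(b) Apply Section~\ref{sec:ten} to $\g_n$. The vector $\xi'=w_j\xi$ is nonzero
by \eqref{top}, and so generates a generic Verma module. The vector
$z_j\xi'=G(f_j)(e_n\ot\xi)$ is $\g_{n-1}$-highest because $e_n\ot\xi$ is. By
(M) it is proportional to $p_{-j}\xi'$. Compare the symbols, using
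$F_{a+1,a}=-F_{-a,-a-1}$.

(c) For $n=1$ this is clear, so let $n\ge2$. We have
$G(u)=u^{2n-2}+(Y+\frac12)u^{2n-3}+\cdots$. Moreover,
$\sum_{a,c}P_{-c}P_aF_{ca}=0$, since the substitution $(c,a)\mapsto(-a,-c)$
changes the sign of this sum. Hence \eqref{Z} gives
\[
Z(u)=\big(u^{2n-2}+(n-1)u^{2n-3}\big)\sum_cF_{nc}F_{c,-n}+\text{lower terms}.
\]
The sum over $c$ commutes with $\g_{n-1}$ and all $P_a$. So $[Z(u),p_j]$ has
degree at most $2n-4$ in $u$. By (a) and (b) it vanishes at the points $f_i$
with $i\ne\pm j$, of which there are at least $2n-3$. It is therefore zero.
By interpolation $Z(v)$ is a combination of the $p_{-i}p_i$, so it commutes
with $Z(u)$.

Finally, for $j>0$ the two ways of bracketing $p_jp_{-j}p_j$ give
$p_jZ(f_j)=Z(-1-f_j)\,p_j$. Thus $Z(f_j)=Z(-1-f_j)$. The polynomial
$Z(u)-Z(-1-u)$ has degree at most $2n-3$ and vanishes at the $2n-2$ points
$f_j$, $-1-f_j$. So it is zero.
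\end{proof}

For $0\le i<n$ put $x_i=(-1)^{n-i}p_{-i}$ and $y_i=p_i$. Operators with
different indices commute, and
\begin{equation}\label{xy}
x_iy_i=Z(f_i),\qquad y_ix_i=Z(f_i-1)\quad(i>0),\qquad x_0=(-1)^ny_0,
\end{equation}
where the first relation includes $i=0$.

\begin{lem}\label{lem:comm}
On $W^+$ we have $[p_j,\Phi]=q_j\,(D+f_j)$.
\end{lem}

\begin{proof}
By \eqref{QP} and the relation $\sum_b[F_{ab},Q_b]=(2n-2)Q_a$,
\[
[P_a,\Phi]=\tfrac12\Big(DQ_a+Q_aD+\sum_b(F_{ab}Q_b+Q_bF_{ab})\Big)
=Q_a(D+n-\tfrac32)+\sum_bQ_bF_{ab}.
\]
That is, $P(1\ot\Phi)-\Phi P=Q\,(1\ot D+Y)$. Apply this to $w_j\eta$ and note
that $\Phi$ commutes with $\g_{n-1}$.
\end{proof}

\subsection{Construction of the basis}\label{subsec:cb}

Denote the upper entries of an admissible array by $\sigma=\sigma_n$,
$\nu_i=\la'_{ni}$ and $\mu_i=\la_{n-1,i}$. Encode them by the rows
$l=(l_1,\dots,l_n)$, $\ga=(\ga_1,\dots,\ga_n)$ and $m=(m_0,\dots,m_{n-1})$,
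where
\[
l_i=l_{ni},\qquad \ga_i=l'_{ni},\qquad m_i=l_{n-1,i}\quad(i\ge1),\qquad
m_0=\tfrac12-\sigma.
\]
Adding $\ve_i$ to a row increases its entry with index $i$ by $1$. We write
$B_r=B_{nr}$. Define an element of $\U(\n_n)$, taken at the weight $\bar\la$, by
\[
X(l,\ga,m)=N(\ga)\,x_0^\sigma\prod_{i=1}^{n-1}x_i^{\ga_i-m_i}y_i^{\ga_i-l_i}
\cdot Z(l_n)Z(l_n+1)\cdots Z(\ga_n-1),
\]
where $N(\ga)=\prod_{i<j}\Gamma(-\ga_i-\ga_j)$. The vector
$\zeta(l,\ga,m)=X(l,\ga,m)\,\xi$ is $\g_{n-1}$-highest of weight $\mu$. Its
eigenvalue for $D$ is
\begin{equation}\label{D}
\sigma+2\sum_i\nu_i-\sum_i\la_i-\sum_i\mu_i
=2\sum_i\ga_i-\sum_il_i-\sum_{i\ge0}m_i+n.
\end{equation}
Put $y_n=Z(l_n)$, so that $y_i=S_{i,-n}(l_i)$ at the weight $\la$ for all
$1\le i\le n$. If $\ga_i\ne l_i$, then
\begin{equation}\label{right}
X(l+\ve_i,\ga,m)\,y_i=X(l,\ga,m).
\end{equation}

\begin{lem}\label{lem:X}
Let $\la$ be generic and $X=X(l,\ga,m)$. For $0\le i<n$,
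\begin{equation}\label{L}
x_iX=X(l,\ga,m-\ve_i),\qquad
y_iX=\sum_{r=1}^nB_r(m_i)\,X(l,\ga+\ve_r,m+\ve_i),
\end{equation}
where for $i=0$ the first formula requires $\sigma=0$ and the second
$\sigma=1$. With the $z_j$ formed from $\la$, we have $Xz_0=x_0X$ and, for
$1\le i\le n$,
\begin{equation}\label{R}
Xz_{-i}=(-1)^{n-i}X(l-\ve_i,\ga,m),\qquad
Xz_i=\sum_{r=1}^nB_r(l_i)\,X(l+\ve_i,\ga+\ve_r,m).
\end{equation}
Inadmissible terms have zero coefficients.
\end{lem}

\begin{proof}
By \eqref{xy} and the definition of $N$,
\begin{equation}\label{step}
Z(\ga_r)X=\prod_{b\ne r}(-\ga_r-\ga_b-1)\,X(l,\ga+\ve_r,m).
\end{equation}
Since $Z(u)$ is a polynomial of degree $n-1$ in $u(u+1)$, interpolation at
$\ga_1,\dots,\ga_n$ gives
\begin{equation}\label{lag}
Z(u)X=XZ(u)=\sum_rB_r(u)\,X(l,\ga+\ve_r,m).
\end{equation}
The first formula in \eqref{L} and the formula for $Xz_0$ are immediate. The
first formula in \eqref{R} follows from \eqref{right} and
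$z_{-i}=(-1)^{n-i}y_i$, which holds by Lemma~\ref{lem:rel}(b) for $i<n$ and by
Lemma~\ref{lem:rel}(c) for $i=n$. The other two formulas turn into \eqref{lag}
after multiplication by $x_i$ on the left and by $y_i$ on the right,
respectively. The last assertion holds because $B_r(\ga_i)=0$ for $r\ne i$.
\end{proof}

Let us explain how to pass to dominant weights. Identify all Verma modules with
$\U(\n_n)$. The action of $\g_n$ and the elements $X/N$ are then polynomial in
$\la$. So an identity with regular coefficients specializes to the Verma module
of a dominant weight, and hence to its quotient $V(\la)$. In a pattern we have
$-\frac12\ge\ga_1>\dots>\ga_n$. Therefore the $B_r$ and $C_{nr}$ are regular.
The factor $N$ is regular and nonzero at $\ga$, $\ga\pm\ve_r$ and
$\ga+\ve_r-\ve_s$, because all its arguments are positive integers there. The
next lemma disposes of the terms which are not patterns.

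\begin{lem}\label{lem:van}
Let $\la$ be dominant. If admissible rows $l,\ga,m$ violate \eqref{pat} for
$k=n$, then $(X/N)\,\xi=0$ in $V(\la)$.
\end{lem}

\begin{proof}
For $n=1$ the vector is $\pm F_{10}^{\sigma+2\nu_1-2\la_1}\xi$, and
$\dim V(\la)=1-2\la_1$. Let $n\ge2$. We may apply the commuting factors of $X$
in any order, and a $\g_{n-1}$-highest vector of nondominant weight is zero.

If $\nu_1>0$, then $y_1^{\nu_1-\la_1}\xi=0$. If $\nu_1=0$ and $\sigma=1$, then
$x_0$ kills this vector, because $w_0$ does so by (T2).

Suppose that $\nu_{i+1}>\kappa=\min\{\la_i,\mu_i\}$. By \eqref{xy}, $X$ has the
right factor $x_i^{\la_i-\kappa}$. Put $\eta=x_i^{\la_i-\kappa}\xi$. If
$i<n-1$, then $y_{i+1}^{\nu_{i+1}-\la_{i+1}}\eta$ has nondominant weight and
vanishes. If $i=n-1$, put $r=\kappa-\la_n+1$. As $x_{n-1}=F_{n,n-1}$ is a
simple root vector, $x_{n-1}^{\la_{n-1}-\la_n+1}\xi=0$. For $r\le0$ this gives
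$\eta=0$. For $r>0$ it gives
\[
Z(l_n)\cdots Z(l_n+r-1)\,\eta=y_{n-1}^rx_{n-1}^r\,\eta=0,
\]
and these factors occur in $X$ since $r\le\nu_n-\la_n$.
\end{proof}

We use the classical branching rule \cite{z:cg}. For dominant $\la$, the
multiplicity of the $\g_{n-1}$-module $V(\mu)$ in $V(\la)$ is the number of
rows $\rho$ such that
\[
-\la_1\ge\rho_1\ge\la_1\ge\rho_2\ge\dots\ge\rho_n\ge\la_n,\qquad
-\mu_1\ge\rho_1\ge\mu_1\ge\rho_2\ge\dots\ge\mu_{n-1}\ge\rho_n,
\]
all entries being congruent modulo $\ZZ$. Under
$\rho=((-1)^\sigma\nu_1,\nu_2,\dots,\nu_n)$ these rows correspond bijectively
to the admissible pairs $(\sigma,\nu)$ satisfying \eqref{pat}.

\begin{prop}\label{prop:basis}
The vectors $\zeta(l,\ga,m)$ form a basis of $V(\la)^+$. Here $(\ga,m)$ runs
over all admissible rows if $\la$ is generic, and over those satisfying
\eqref{pat} if $\la$ is dominant.
\end{prop}

\begin{proof}
Let $V_d$ be the part of degree $d$. It is a semisimple $\g_{n-1}$-module, and
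$V_{d+1}=P(\E_{n-1}\ot V_d)$. By \eqref{Gj} and \eqref{res}, the module
$\E_{n-1}\ot V_d$ is generated by the $w_j\eta$ with $\eta\in V_d^+$. Hence the
$p_j\eta$ span $V_{d+1}^+$. The span of our vectors contains $\xi$ and is
stable under the $p_j$, by \eqref{L} and Lemma~\ref{lem:van}. So it equals
$V(\la)^+$.

It remains to count. For dominant $\la$ use the branching rule. For generic
$\la$ use (M): our vectors correspond bijectively, with preservation of degree
and weight, to the monomials
$e_0^{\sigma+2(\ga_n-l_n)}\prod_{0<i<n}e_{-i}^{\ga_i-m_i}e_i^{\ga_i-l_i}$.
\end{proof}

For an array $\La$ let $X_k\in\U(\n_k)$ be the element $X$ built from its
entries $\sigma_k,\la_{ki},\la'_{ki},\la_{k-1,i}$, and set
\[
\zeta_\La=X_1X_2\cdots X_n\,\xi.
\]
By Proposition~\ref{prop:basis} and induction on $n$, these vectors form a
basis indexed as in the theorem and its complement. For dominant $\la$, an
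admissible array with finite factors $N$ which is not a pattern gives the zero
vector: apply Lemma~\ref{lem:van} to the largest $k$ for which \eqref{pat}
fails.

\subsection{The action of $\Phi$}\label{subsec:phi}

In this section $\la$ is generic, and we work in the direct sum of the spaces
$V(\la)^+$ over a coset of $\ZZ^n$. Merge $l$ and $m$ into one row
$\al=(\al_1,\dots,\al_{2n})$ and write $\zeta(\ga,\al)$ for the basis vectors.
In scalar coefficients, $D$ stands for the eigenvalue \eqref{D}, which is
$2\sum\ga_r-\sum\al_s+n$. The numbers $D-\al_s$ are nonzero: for $\al_s=l_n$
they lie in $\frac12+\ZZ$, and otherwise they are irrational or nonreal.

\begin{prop}\label{prop:phi}
We have
\begin{equation}\label{phi}
\Phi\,\zeta(\ga,\al)=\sum_{r=1}^n
\frac{2\ga_r\prod_{s}(\al_s-\ga_r)}{\prod_{b\ne r}(\ga_b-\ga_r)}\,
(D-\ga_r-1)\,\zeta(\ga-\ve_r,\al).
\end{equation}
\end{prop}

Inadmissible terms again have zero coefficients. We first establish the
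recurrence and then its initial values.

\begin{lem}\label{lem:L}
There are operators $L_s$ and $L'_s$, $1\le s\le2n$, such that
\begin{gather}
L_s\,\zeta(\ga,\al)=\zeta(\ga,\al-\ve_s),\qquad
[L_s,\Phi]=L'_s\,(D-\al_s),\label{L1}\\
[L'_s,L_t]=[L'_t,L_s],\qquad [L'_s,L_s]=0.\label{L2}
\end{gather}
For the index of $m_0$, the relations are asserted only on vectors with
$\sigma=0$, and the last one is not asserted.
\end{lem}

\begin{proof}
We begin with a remark valid in every rank. If $\eta$ is the highest vector of
a generic Verma module and $i+j\ne0$, then
\begin{equation}\label{skew}
w_iw_j\eta-w_jw_i\eta\ \text{ is skew-symmetric,}\qquad
w_iw_i\eta\ \text{ is symmetric for $i\ne0$,}
\end{equation}
in the two vector factors. Indeed, in rank $n-1$ the map $P(1\ot P)$ is the
symmetrization of $\E_{n-1}\ot\E_{n-1}\ot V(\bar\la)$, and it takes the first
vector to $[p_i,p_j]\xi=0$. The second claim follows from (T1), since
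$2\delta_i$ is not a weight of the exterior square.

{\it The parameters $m_i$.} Take $L=x_i=(-1)^{n-i}p_{-i}$ and
$L'=(-1)^{n-i}q_{-i}$. Then \eqref{L1} follows from \eqref{L} and
Lemma~\ref{lem:comm}. Denote by $QP$ the map
$e_a\ot e_b\ot w\mapsto Q_aP_bw$, and define $PQ$ likewise. For a highest
vector $\eta$,
\[
\big([q_i,p_j]-[q_j,p_i]\big)\eta=(QP+PQ)(w_iw_j-w_jw_i)\eta,\qquad
[q_i,p_i]\eta=(QP-PQ)\,w_iw_i\eta.
\]
Let $i+j\ne0$ in the first formula and $i\ne0$ in the second. By \eqref{skew}
and \eqref{QP}, both vectors lie in the irreducible module
$\U(\g_{n-1})\eta$. They are highest, of a weight different from that of
$\eta$, so they vanish. This is \eqref{L2} for two parameters from $m$.

{\it The parameters $l_i$.} Apply Section~\ref{sec:ten} to $\g_n$. The vector
$w_i\xi$ defines a homomorphism $V(\la+\delta_i)\to\E_n\ot V(\la)$, which we
write as $v\mapsto\sum_ce_c\ot\psi_cv$. Its components satisfy
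\[
[\psi_c,F_{ab}]=\delta_{ca}\psi_b-\delta_{c,-b}\psi_{-a}.
\]
Take $L=\psi_{-n}$ and $L'=-\psi_n$. Both commute with $\g_{n-1}$. The operator
$L$ also commutes with the $P_a$, and by \eqref{top} it sends the highest
vector to $y_i\xi$. So \eqref{right} gives the first relation in \eqref{L1}.
Next,
\[
[\psi_{-n},\Phi]=\tfrac12\sum_{|a|<n}(\psi_aQ_a+Q_a\psi_a)
=\sum_{|a|<n}Q_a\psi_a+(n-\tfrac12)\,\psi_n.
\]
On the image of the homomorphism we have $Y=l_i$. The $e_n$-component of this
equation shows that the last expression equals
$(l_i-D)\psi_n=-\psi_n(D-l_i-1)$. This is the second relation in \eqref{L1},
because the parameter equals $l_i+1$ on $V(\la+\delta_i)$.

For two parameters from $l$, the composite homomorphisms into
$\E_n\ot\E_n\ot V(\la)$ are determined by the vectors $w_iw_j\xi$. Hence
\eqref{L2} follows from \eqref{skew} on taking the components along
$e_n\ot e_{-n}$ and $e_{-n}\ot e_n$. For one parameter from $l$ and one from
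$m$, it follows from $[-\psi_n,P_a]=\psi_{-a}=[Q_a,\psi_{-n}]$.
\end{proof}

\begin{lem}\label{lem:two}
Formula \eqref{phi} holds for $\ga=l+\ve_r$ and
$m=(\frac12,l_1,\dots,l_{n-1})$.
\end{lem}

\begin{proof}
By degree and weight, $\Phi Z(u)\xi=\varphi(u)\xi$, where $\varphi$ is a
polynomial of degree less than $n$ in $u(u+1)$. We find its values at the
points $f_j$, $0\le j<n$, attached to $\bar\la$.

Put $\eta=p_j\xi$, and let primes denote the numbers attached to its weight.
The vectors $q_i\eta$ have degree zero. So they vanish for $i\ne-j$, and
$q_{-j}\eta=\theta\xi$ for a scalar $\theta$. By \eqref{res}, \eqref{Gj} and
Lemma~\ref{lem:rel}(b),
\[
\sum_cF_{nc}Q_c\,\eta=\sum_i\frac{z_iq_i\eta}{d'_i}
=\frac{(-1)^{n-j}\,\theta}{d'_{-j}}\,\eta.
\]
On the other hand, for $v$ of degree zero \eqref{QP} gives
\[
\sum_cF_{nc}Q_cP_b\,v=-P\big((Y+l_n+1)(e_b\ot v)\big),
\]
so the same vector equals $-(f_j+l_n+1)\eta$. This determines $\theta$. Since
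$Z(f_j)\xi=(-1)^{n-j}p_{-j}\eta$ and $\Phi\eta=0$, Lemma~\ref{lem:comm} yields
\[
\varphi(f_j)=(\la_n+1+f'_{-j})(f_j+l_n+1)\,d'_{-j}.
\]
This equals $h(l_j)$ for $j>0$ and $2h(-\frac12)$ for $j=0$, where
\[
h(u)=(u+1)(\la_n-u)(u+1+l_n)\prod_{b=1}^{n-1}\big((u+1)^2-l_b^2\big).
\]
As a polynomial in $u+\frac12$, $h$ has degree $2n+1$ and its roots add up to
zero. So $h(u)+h(-1-u)$ has degree less than $n$ in $u(u+1)$. Also
$h(-1-l_r)=0$ for $1\le r\le n$. It follows that $\varphi(u)=h(u)+h(-1-u)$ and
$\varphi(l_r)=h(l_r)$ for all these $r$. By \eqref{step},
\[
\Phi\,\zeta(l,l+\ve_r,m)=(l_r+1)(2l_r+1)(\la_n-l_r)
\prod_{b=1}^{n-1}(l_b-l_r-1)\,\zeta(l,l,m).
\]
This is the $r$-th term of \eqref{phi}, where $D=\la_n+2$. The other terms
vanish.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:phi}]
For an operator $\Psi$ put $\Psi_s=[L_s,\Psi](D-\al_s)^{-1}$. By
Lemma~\ref{lem:L}, the relations
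\begin{equation}\label{rec}
[\Psi_s,L_t]=[\Psi_t,L_s],\qquad[\Psi_s,L_s]=0
\end{equation}
hold for $\Psi=\Phi$, with the stated restrictions for $m_0$. Let
$\widetilde\Phi$ be the operator defined by the right side of \eqref{phi}.
Lowering $\al_s$ raises $D$ by $1$, and
\[
(\al_s-\ga_r)(D-\ga_r-1)-(\al_s-1-\ga_r)(D-\ga_r)=D-\al_s.
\]
Therefore
\begin{equation}\label{low}
\widetilde\Phi_s\,\zeta(\ga,\al)=\sum_r
\frac{2\ga_r\prod_{t\ne s}(\al_t-\ga_r)}{\prod_{b\ne r}(\ga_b-\ga_r)}\,
\zeta(\ga-\ve_r,\al-\ve_s).
\end{equation}
The coefficients do not involve $\al_s$. Commuting with $L_t$, $t\ne s$,
replaces the factor $\al_t-\ga_r$ by $-1$, and the result is symmetric in $s$
and $t$. So $\widetilde\Phi$ satisfies \eqref{rec}, and hence so does
$\Psi=\Phi-\widetilde\Phi$.

Fix $\ga$, and suppose that $\Psi$ kills the vectors labelled by $\al$,
$\al-\ve_s$ and $\al-\ve_t$. If $\al_s\ne\al_t$, the first relation in
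\eqref{rec} gives
\[
\Big(\frac1{D+1-\al_s}-\frac1{D+1-\al_t}\Big)\,
\Psi\,\zeta(\ga,\al-\ve_s-\ve_t)=0,
\]
so $\Psi$ kills this vector too. For $s=t$ the second relation gives the same
conclusion.

Every admissible $\al$ is obtained by lowering entries of the row
\[
\al^0=(\ga_1,\dots,\ga_n;\ \tfrac12,\ga_1,\dots,\ga_{n-1}).
\]
Use induction on the number of lowerings. The step just proved applies if some
entry has been lowered twice, or if two entries with different values in
$\al^0$ have been lowered. There remain the cases where at most one lowering
was made, and those where just $l_r$ and $m_r$ were lowered once each, for some
$1\le r<n$. In these cases the vector either has degree less than two, and is
killed by both $\Phi$ and $\widetilde\Phi$, or is covered by
Lemma~\ref{lem:two}. Thus $\Psi=0$.
\end{proof}

\subsection{Matrix element formulas}\label{subsec:me}

The following lemma shows that the denominators $D+f_j$ in
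Lemma~\ref{lem:comm} cancel.

\begin{lem}\label{lem:q}
For generic $\la$, the coefficients of $q_j\,\zeta(l,\ga,m)$ are rational
functions which are regular at every pattern. Only the rows $\ga$,
$\ga-\ve_s$ and $\ga+\ve_r-\ve_s$ occur in the expansion.
\end{lem}

\begin{proof}
For $j<0$, and for $j=0$ with $\sigma=0$, this is \eqref{low}. Let $j=i>0$, or
$j=i=0$ with $\sigma=1$. Put $u=m_i=f_i$ and
\begin{gather*}
\Pi(t)=\frac{2t\prod_s(\al_s-t)}{u-t},\qquad
H(t)=\frac{\Pi(t)}{\prod_b(\ga_b-t)(\ga_b+1-t)},\\
\beta=\prod_b(u-\ga_b)(u+\ga_b+1),\qquad
\tau_r=\Res_{t=\ga_r}H+\Res_{t=\ga_r+1}H,\\
R_{rs}=\frac{\Pi(\ga_s)(u-\ga_s)(u-\ga_s+1)}{(\ga_r-\ga_s)(\ga_r-\ga_s+1)}
\prod_{b\ne r,s}\frac{(u-\ga_b)(u+\ga_b+1)}{(\ga_b-\ga_r)(\ga_b-\ga_s)}.
\end{gather*}
We claim that
\begin{equation}\label{q}
q_i\,\zeta(l,\ga,m)=\sum_{r\ne s}R_{rs}\,\zeta(l,\ga+\ve_r-\ve_s,m+\ve_i)
-\Big(2\beta+\sum_r\frac{\beta\,\tau_r}{u+\ga_r+1}\Big)\zeta(l,\ga,m+\ve_i).
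\end{equation}
Compute $(D+u)\,q_i\zeta=(y_i\Phi-\Phi y_i)\,\zeta$ from \eqref{L} and
\eqref{phi}. For $r\ne s$ the coefficient at $\ga+\ve_r-\ve_s$ is
\[
R_{rs}\big((D-\ga_s)(u+\ga_s+1)-(D-\ga_s-1)(u+\ga_s)\big)=(D+u)R_{rs}.
\]
The coefficient at $\ga$ is
\[
-\beta\sum_r\frac{D-\ga_r-1}{u+\ga_r+1}\,\tau_r
=\beta\sum_r\tau_r-(D+u)\sum_r\frac{\beta\,\tau_r}{u+\ga_r+1},
\]
where the residues at $\ga_r$ come from $y_i\Phi$ and those at $\ga_r+1$ from
$\Phi y_i$. By \eqref{D}, $H(t)=-2-2(D+u)\,t^{-1}+\cdots$ at infinity. So
$\sum_r\tau_r=-2(D+u)$, which proves \eqref{q}.

Each $\beta/(u+\ga_r+1)$ is a polynomial. The only other denominators which
can vanish at a pattern are $\ga_b-\ga_{b+1}-1$. If one does, then
$\nu_b=\nu_{b+1}$, which forces $\nu_b=\la_b$. Thus $\ga_b=l_b$ throughout the
deformation, and $\ga_b-t$ divides $\Pi(t)$. So $R_{b+1,b}$ vanishes
identically and $H$ has no pole at $\ga_b$. The remaining poles of $H$ stay
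distinct at the pattern, so the $\tau_r$ are regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and its complement]
Let $\La$ be admissible if $\la$ is generic, and a pattern if $\la$ is
dominant. Fix $k$ and write $\zeta_\La=X_1\cdots X_{k-1}\eta$. The vector
$\eta$ is one of the vectors $\zeta(l,\ga,m)$ in the $\g_k$-module generated
by $X_{k+1}\cdots X_n\xi$. So the previous sections apply with $k$ in place of
$n$.

The elements $F_{kk}$ and $\Phi_{-k,k}$ commute with $\g_{k-1}$. Hence
\eqref{T1} is \eqref{D}, and \eqref{T3} is \eqref{phi}. Note that $F_{kk}$
equals $D-2$ on the right side of \eqref{T3}.

The elements $F_{k-1,\pm k}$ commute with $\n_{k-1}$. Applying $P$ and $Q$ to
the second formula in \eqref{res} for $\g_{k-1}$, we get
\begin{equation}\label{WE}
\begin{aligned}
F_{k-1,-k}\,\zeta_\La&=\sum_{|j|<k}d_j^{-1}X_1\cdots X_{k-2}\,(X_{k-1}z_j)\,p_j\eta,\\
F_{k-1,k}\,\zeta_\La&=\sum_{|j|<k}d_j^{-1}X_1\cdots X_{k-2}\,(X_{k-1}z_j)\,q_j\eta.
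\end{aligned}
\end{equation}
For $k=1$ there is just the term $j=0$, with $X_0=z_0=1$. Directly from the
definitions,
\[
d_0^{-1}=A_{k0},\qquad d_{\pm i}^{-1}=\frac{A_{ki}}{l_{k-1,i}\pm\frac12}.
\]
Expand $p_j\eta$ by Lemma~\ref{lem:X} for $\g_k$, and $X_{k-1}z_j$ by the same
lemma for $\g_{k-1}$. Apart from the factor $d_j^{-1}$, the term $j=i>0$ becomes
$\zeta^+_\La(k,i)$. The term $j=-i$ becomes
$(-1)^{k-i}(-1)^{k-1-i}\zeta^-_\La(k,i)=-\zeta^-_\La(k,i)$. For $j=0$, the rank
$k$ contributes $(-1)^k$ if $\sigma_k=0$ and the coefficients
$B_{kr}(-\frac12)$ if $\sigma_k=1$. The rank $k-1$ contributes $1$ if
$\sigma_{k-1}=0$ and the coefficients $(-1)^{k-1}B_{k-1,r}(-\frac12)$ if
$\sigma_{k-1}=1$. The product is $\zeta_\La(k,0)$. This proves \eqref{T2}.

For dominant $\la$ these expansions have regular coefficients, and their terms
which are not patterns vanish. If $\la_{k-1,1}=0$, the terms $j=0,1$ are absent
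from \eqref{WE}. They are also omitted in the theorem, since a pattern has
$\la_{k-1,1}\le0$, and equality forces $\sigma_k=\sigma_{k-1}=0$. All other
$d_j$ are nonzero.

It remains to prove \eqref{T4}. Let $\la$ be generic and let $D$ be the
eigenvalue of $F_{kk}$ on $\zeta_\La$. Formula \eqref{T5} says that
$\Phi_{k-1,-k}(u)\zeta_\La$ is the first sum in \eqref{WE} with its $j$-th term
divided by $u+D+f_j$. The element $\Phi_{-k,k}$ commutes with $\g_{k-1}$ and
lowers $D$ by $2$. Hence the bracket in \eqref{T4}, applied to $\zeta_\La$,
is the same sum with $p_j$ replaced by
\[
\frac{[p_j,\Phi_{-k,k}]}{u+D+f_j}=\frac{D+f_j}{u+D+f_j}\,q_j.
\]
At $u=0$ this is the second sum in \eqref{WE}, as required.

Now let $\la$ be dominant. Each matrix element of that sum comes from a single
$j$, and $d_j\ne0$ when both arrays are patterns. It is the product of
$d_j^{-1}$, a coefficient of $X_{k-1}z_j$, and a coefficient of $q_j\eta$. By
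Lemmas~\ref{lem:X} and~\ref{lem:q} both expansions are regular and specialize
to $V(\la)$, where \eqref{WE} also holds and the terms which are not patterns
vanish. So the generic matrix element is regular, and its value is the matrix
element of $F_{k-1,k}$ in $V(\la)$.
\end{proof}

\noindent
{\it Remark.} If none of the numbers $D+f_j$ is zero, the same computation shows
that \eqref{T4} may be applied to $\zeta_\La$ directly in $V(\la)$. In all cases,
\eqref{WE}, \eqref{R}, \eqref{low} and \eqref{q} give the action of
$F_{k-1,k}$ in closed form. For example, let $\la=(-\frac12)$, where
\eqref{T4} cannot be applied directly to $F_{10}\xi$. Then \eqref{q} gives
$F_{01}F_{10}\,\xi=\frac12\,\xi$, in agreement with $[F_{01},F_{10}]=-F_{11}$.

\end{document}
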